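# Gaps between classes of matrix monotone functions, by Cayley–Hamilton and walks on a path

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen, Ji and Tomiyama proved that for every $n$ there is a function that is matrix monotone of order $n$ on an interval, but not of order $n+1$ on any subinterval. We give a short proof directly from the definition, using their own polynomials. Monotonicity of order $n$ follows from the Cayley–Hamilton theorem. Failure at order $n+1$ is witnessed by the adjacency matrices of a path with and without a loop at one end. No criterion for matrix monotonicity, divided differences or interpolation are used.

## 1. The theorem and earlier proofs

All intervals have nonempty interior. A real function $f$ is *$n$-monotone* on an interval $I$ if $A\le B$ implies $f(A)\le f(B)$ for all Hermitian $n\times n$ matrices $A,B$ with spectra in $I$. Put

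$$
g_1(t)=t^2,\qquad g_n(t)=t+\frac{t^3}{3}+\dots+\frac{t^{2n-1}}{2n-1}\quad(n\ge2).
$$

**Theorem** (Hansen–Ji–Tomiyama [4, Theorem 2]). *Let $n\ge1$.*

1. *There is $\alpha_n>0$ such that $g_n$ is $n$-monotone on $[0,\alpha_n)$.*
2. *The function $g_n$ is not $(n+1)$-monotone on any interval.*

For $n\ge 2$ these are the polynomials of [4]. For $n=1$ the formula in [4] gives the function $t$, which is monotone of every order, so we use $t^2$ instead.

### Earlier proofs

The proof in [4] uses both directions of the Dobsch–Donoghue criterion [1, 2]. This says that a smooth function $f$ is $n$-monotone on an open interval if and only if

$$
\left(\frac{f^{(i+j-1)}(t)}{(i+j-1)!}\right)_{i,j=1}^n\ge0
$$

throughout the interval. Most of the work lies in that criterion, which is classically derived from Löwner's criterion in terms of divided differences [9]. Heinävaara [6, 7] gave shorter proofs of it, using integral representations and higher divided differences. The further examples of Osaka, Silvestrov and Tomiyama [11] and of Hansen and Tomiyama [5] rely on the same criterion. Nayak [10] related successive orders of monotonicity by a fractional transformation.

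The simplest earlier proof that I know is contained in recent work of Kian [8], and it avoids the Dobsch–Donoghue criterion. For $n\ge2$ and small $\varepsilon>0$, Kian uses the rational function

$$
\sum_{j=1}^n\frac1{j+1-t}-\frac{\varepsilon}{n+2-t},\qquad -1<t<1 .
$$

At order $n$, he writes the last resolvent as a combination of the others with uniformly bounded coefficients, and then applies Cauchy–Schwarz. The uniform bound uses Hermite interpolation, the mean value theorem for divided differences, compactness and a change of polynomial basis. At order $n+1$, he factors the Löwner matrix, proves that a Cauchy matrix is invertible, and applies Sylvester's law of inertia and Löwner's criterion. This part of his argument works on any subinterval.

### What is new

The contribution is the proof in Sections 2 and 3.

- **Order $n+1$.** We exhibit matrices that violate the definition. After an affine rescaling, one fixed pair of $0$–$1$ matrices works on every interval. Checking it amounts to finding a shortest walk on a path, and needs no differentiation.
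- **Order $n$.** The Cayley–Hamilton recurrence and the triangle inequality take the place of the Dobsch–Donoghue criterion in [4] and of the interpolation lemma in [8].

The proof is also effective: one may take $\alpha_n=n^{-4}6^{-n}$. Section 4 verifies this value and transfers the theorem to every interval other than $\mathbb R$. The proof of the theorem does not depend on that section.

## 2. Failure at order $n+1$

We prove more than (2): *no real polynomial $p$ of degree $d$ with $n<d\le2n$ is $(n+1)$-monotone on any interval $J$.* This covers $g_n$ for every $n\ge1$.

Let $X$ be the adjacency matrix of the path with vertices $0,1,\dots,n$. Let $Y$ be obtained by adding a loop at the vertex $n$, so that

$$
Y=X+\operatorname{diag}(0,\dots,0,1)\ge X .
$$

The entry $(Y^k-X^k)_{0j}$ counts the walks of length $k$ from $0$ to $j$ that use the loop. There is a unique shortest such walk: go straight to $n$, take the loop once, and go straight back to $j$. Its length is $2n+1-j$. Hence

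$$
(Y^k-X^k)_{0j}=
\begin{cases}
0,&k<2n+1-j,\\
1,&k=2n+1-j.
\end{cases}
\tag{A}
$$

Choose an interior point $c$ of $J$. Take $\varepsilon>0$ so small that $A=c+\varepsilon X$ and $B=c+\varepsilon Y$ have spectra in $J$. Then $A\le B$. The polynomial $q(t)=p(c+\varepsilon t)$ has degree $d$, and

$$
D:=p(B)-p(A)=q(Y)-q(X).
$$

Since $d\le 2n$, (A) gives $D_{00}=0$. For $j=2n+1-d\in\{1,\dots,n\}$, (A) shows that $D_{0j}$ is the leading coefficient of $q$, which is nonzero. The principal minor of $D$ on the indices $\{0,j\}$ is therefore $-D_{0j}^2<0$. So $p(A)\not\le p(B)$. ∎

## 3. Monotonicity of order $n$

For $n=1$, statement (1) says only that $t^2$ increases for $t\ge0$. Let $n\ge2$, and write $g_n(t)=\sum_{k\ge0}b_kt^{k+1}$, with $b_k=0$ for $k>2n-2$. Then

$$
b_k\ge0,\qquad \sum_{i,j\ge0}b_{i+j}=g_n'(1)=n .
$$

For $k\le2n-2$ we have $b_k=\frac12\int_{-1}^1t^k\,dt$. So $G=(b_{i+j})_{i,j=0}^{n-1}$ is the Gram matrix of the linearly independent functions $1,t,\dots,t^{n-1}$ in $L^2([-1,1],dt/2)$. Its least eigenvalue $\mu$ therefore satisfies $0<\mu\le b_0=1$. Choose $\alpha>0$ so that

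$$
\delta:=(1+\alpha)^n-1\le\mu/n .
\tag{B}
$$

We show that $g_n$ is $n$-monotone on $[-\alpha,\alpha]$.

Let $A\le B$ be Hermitian $n\times n$ matrices of norm at most $\alpha$, and let $x\in\mathbb C^n$. For $0\le s\le1$ put

$$
H=B-A,\qquad C=A+sH,\qquad y_i=H^{1/2}C^ix,\qquad m=\max_{0\le i<n}\|y_i\| .
$$

Note that $\|C\|\le\alpha$. The product rule gives $\frac{d}{ds}C^{k+1}=\sum_{i+j=k}C^iHC^j$, and so

$$
\frac{d}{ds}\langle g_n(C)x,x\rangle=\sum_{i,j\ge0}b_{i+j}\langle y_j,y_i\rangle .
\tag{C}
$$

*The terms with $i,j<n$ have sum at least $\mu m^2$.* Indeed, applying $G\ge\mu$ to each coordinate of the vectors $y_0,\dots,y_{n-1}$ bounds this sum below by $\mu\sum_{i<n}\|y_i\|^2$.

*The other terms have total absolute value at most $n\delta m^2$.* By Cayley–Hamilton, $C^n=\sum_{r<n}c_rC^r$. Up to sign, $c_r$ is the elementary symmetric function of degree $n-r$ in the eigenvalues of $C$. Thus

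$$
y_{i+n}=\sum_{r<n}c_r\,y_{i+r}\quad(i\ge0),
\qquad
\sum_{r<n}|c_r|\le\sum_{r<n}\binom nr\alpha^{n-r}=\delta\le1 .
$$

By induction, $\|y_i\|\le\delta m$ for all $i\ge n$. Hence $|\langle y_j,y_i\rangle|\le\delta m^2$ whenever $i\ge n$ or $j\ge n$. The claim follows because the weights $b_{i+j}$ are nonnegative and sum to $n$.

The derivative (C) is therefore at least $(\mu-n\delta)m^2$, which is nonnegative by (B). Comparing $s=0$ with $s=1$ gives $\langle g_n(A)x,x\rangle\le\langle g_n(B)x,x\rangle$ for every $x$. This proves (1) and completes the proof of the theorem. ∎

## 4. Complements

### Arbitrary intervals

The following statement contains [4, Corollary 4]. That corollary is the form of the gap theorem used in the $C^*$-algebra application in [4].

**Corollary.** *For every interval $I\ne\mathbb R$ and every $n\ge1$, there is a rational function that is $n$-monotone on $I$ and is not $(n+1)$-monotone on any subinterval of $I$.*

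*Proof.* Replacing $f(t)$ by $-f(-t)$ reflects the interval and preserves each order of monotonicity. So we may assume that $I\subseteq[a,\infty)$ for some real $a$.

For positive definite matrices $S$ and $T$, the inequalities $S\le T$ and $T^{-1}\le S^{-1}$ are equivalent, since each says that $\|S^{1/2}T^{-1/2}\|\le1$. Hence the bijection

$$
h:[a,\infty)\to[0,\alpha_n),\qquad h(t)=\alpha_n\Bigl(1-\frac1{t-a+1}\Bigr),
$$

and its inverse are monotone of every order. By (1), $g_n\circ h$ is $n$-monotone on $I$. If it were $(n+1)$-monotone on a subinterval $J$, then $g_n$ would be $(n+1)$-monotone on $h(J)$, contrary to (2). ∎

### An explicit interval

**Proposition.** *The theorem holds with $\alpha_n=n^{-4}6^{-n}$.*

*Proof.* The case $n=1$ is clear, so let $n\ge2$. The Legendre polynomials satisfy $P_0=1$, $P_1=t$ and

$$
(k+1)P_{k+1}=(2k+1)tP_k-kP_{k-1}.
$$

Let $N_k$ be the sum of the absolute values of the coefficients of $P_k$. Then $N_0=N_1=1$ and $N_{k+1}\le2N_k+N_{k-1}$. It follows that $N_k\le(1+\sqrt2)^k$, and so $N_k^2\le6^k$.

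The polynomials $\sqrt{2k+1}\,P_k$, for $0\le k<n$, are orthonormal in $L^2([-1,1],dt/2)$. Let $U$ have their coefficient vectors as columns. Then $U^{T}GU$ is the identity, so $G^{-1}=UU^{T}$ and

$$
\mu^{-1}\le\operatorname{tr}(UU^{T})\le\sum_{k<n}(2k+1)6^k\le n^2\,6^{n-1}.
$$

For $\alpha=n^{-4}6^{-n}$ we have $n\alpha\le1$, and therefore

$$
(1+\alpha)^n-1\le e^{n\alpha}-1\le2n\alpha=2n^{-3}6^{-n}\le\mu/n .
$$

This is (B). ∎

### Sources of the ideas

The polynomials $g_n$ for $n\ge2$, and the observation that $G$ is a Gram matrix, come from [4]. The degree obstruction proved in Section 2 was obtained in [11] from the Dobsch–Donoghue criterion.

Identity (A) is a case of the classical description of the moments of a Jacobi matrix by paths; see [3]. Testing monotonicity on rank-one perturbations is also classical, and is central in [7].

Differentiating along a segment is standard. Kian's lemma [8], like Section 3, exploits the fact that the functions of an $n\times n$ matrix span a space of dimension at most $n$. For powers of a small matrix, the coefficient bounds one needs can be read directly from the characteristic polynomial, which is why no interpolation is required here.
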